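\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\wdw}{\wedge\dots\wedge}

\begin{document}
\title{A short proof of the reciprocity law\\ for Chow polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.~Bolbachan proved that the vanishing of the Chow polylogarithm on boundaries is a formal consequence of multiplicativity, skew-symmetry and functoriality. He deduced this from a degree-wise vanishing theorem of Beilinson--Soul\'e type.

We give short proofs of both theorems. The main step is to adjoin an element of least degree to a maximal subfield. It requires neither norm maps nor Galois descent in Milnor $K$-theory.

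We also recover his results on generators and on functional equations for classical polylogarithms.
\end{abstract}

\section{Introduction}

Let $Y$ be a proper complex variety of dimension $m-1$. Up to normalization, Goncharov's \emph{Chow polylogarithm} \cite{Gon05} is the integral
$$\mc P_m(Y,f_1\wdw f_{2m-1})=\int_{Y(\C)}\log|f_1|\,d\log|f_2|\wdw d\log|f_{2m-1}|.$$
It is multiplicative and skew-symmetric in the rational functions $f_i$. Pulling them back along an \emph{alteration}, that is, a proper surjective generically finite morphism, multiplies it by the degree. The following group records exactly these properties.

Throughout, $\K$ is a field of characteristic zero and varieties are integral. For a field $F$ we write $\La^nF^\times$ for $\La^n(F^\times\otimes\Q)$; this space is zero for $n<0$.

\begin{definition}[\cite{Bol24b}]
\label{def:B}
The $\Q$-vector space $\widehat B_m(\K)$ has generators $[Y,a]$, where $Y$ is a smooth projective $\K$-variety of dimension $m-1$ and $a\in\La^{2m-1}\K(Y)^\times$. The relations are
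$$[Y,a+b]=[Y,a]+[Y,b],\qquad [Y',\varphi^*a]=\deg\varphi\cdot[Y,a],$$
where $\varphi\colon Y'\to Y$ runs over all alterations.
\end{definition}

Any other variety stands in this notation for a smooth projective model of it. A discrete valuation $\nu$ of $F$, with residue field $\ol F_\nu$, has a residue map $\partial_\nu\colon\La^nF^\times\to\La^{n-1}\ol F_\nu^\times$ \cite{Gon95}. It is the linear map determined by
$$\partial_\nu(f\wedge u_2\wdw u_n)=\nu(f)\cdot\ol u_2\wdw\ol u_n$$
for $f\in F^\times$ and units $u_i$. For the valuation of a prime divisor $D$ we write $\partial_D$. Our goal is a simple proof of the following theorem of Bolbachan \cite[Theorem 1.3]{Bol24b}.

\begin{theorem}
\label{th:reciprocity}
Let $Y$ be a smooth proper variety of dimension $m\geq1$. Suppose that the zeros and poles of $f_1,\dots,f_{2m}\in\K(Y)^\times$ form a simple normal crossing (snc) divisor. Then
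$$\sum_{D\subset Y}[D,\partial_D(f_1\wdw f_{2m})]=0\quad\text{in }\widehat B_m(\K),$$
where $D$ runs over the prime divisors of $Y$.
\end{theorem}

For $\K=\C$, applying $\mc P_m$ gives the boundary functional equation of the Chow polylogarithm. The proof also yields the generators found in \cite[Theorem 1.4]{Bol24b}. For independent variables $y_1,\dots,y_p$ put
$$s_p=(1-y_1)\wedge y_1\wdw(1-y_p)\wedge y_p,$$
with $s_0=1\in\Q$.

\begin{theorem}
\label{th:generators}
The elements $\gamma_P=[(\PP)^{m-1},s_{m-1}\wedge P]$, for non-zero $P\in\K[y_1,\dots,y_{m-1}]$, span $\widehat B_m(\K)$.
\end{theorem}

\subsection{The complex $\La$ and Beilinson--Soul\'e vanishing}

In Definition \ref{def:B}, allow all proper varieties $Y$ of dimension $m-j$ and take $a\in\La^{2m-j}\K(Y)^\times$. The resulting space $\La(\K,m)_j$ is the term of degree $j$ in an analogue of Bloch's cycle complex, introduced in \cite{Bol23,Bol24a}. Theorem \ref{th:reciprocity} rests on the following statement \cite[Theorem 1.5]{Bol24b}.

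\begin{theorem}
\label{th:vanishing}
If $m\geq1$ and $j\leq0$, then $\La(\K,m)_j=0$.
\end{theorem}

The only earlier proof known to us is the one in \cite{Bol24b}. It filters $\La(\K,m)_j$ by the number of Steinberg factors $f\wedge(1-f)$. Each step of the filtration uses Galois descent for rational Milnor $K$-theory, which is obtained from the norm maps, and then a separate argument on a product $Z\times\PP$. To pass to Theorem \ref{th:reciprocity} it uses the construction of the differential from the earlier papers.

We replace both parts of that step by one elementary argument (Theorem \ref{th:key}). Take a maximal field over which a Steinberg factor can always be produced, and adjoin an element $x$ of least degree, algebraic or not. Every element of the new field then factors into linear functions of $x$, and a single identity shows that the new field has the same property. The factor $(1-t)\wedge t$ so obtained is removed by replacing $\K$ with $\K(t)$, so no filtration is needed.

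Several ideas are borrowed. The search for Steinberg factors and the final symmetry $y\mapsto1-y$ come from \cite{Bol24b}. Lemmas \ref{lem:projection}(2) and \ref{lem:exceptional} are forms of results in \cite[\S2.1]{Bol23}, and the passage to the sum of residues follows \cite[\S2.2]{Bol23}; we prove what we need in full. Reducing symbols of polynomials of small degree by the Steinberg relation goes back to Milnor \cite{Mil70} and Bass and Tate \cite{BT73}, who also work over fields without small extensions.

Beyond elementary algebra and the residue map, we use two classical facts.
\begin{enumerate}
\item Given a proper variety and finitely many non-zero rational functions on it, there is a birational morphism onto it from a smooth projective variety on which their zeros and poles form an snc divisor \cite{Hir64}.
\item For a discrete valuation $\nu$ of $F$ and a finite separable extension $F'/F$, the ramification indices and residue degrees satisfy $\sum_{\nu'|\nu}e_{\nu'}f_{\nu'}=\deg(F'/F)$ \cite[Ch.~I, \S4]{Ser79}.
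\end{enumerate}

\subsection{Application to classical polylogarithms}

Let $m\geq2$. Goncharov's space $\mc R_m(\K)\subset\Q[\PP(\K)]$ of functional equations for the $m$-logarithm is recalled in Section \ref{sec:classical}. Put
$$\omega_m(h)=s_{m-1}\wedge(y_1\cdots y_{m-1}-h).$$
Define $\mc T_m\colon\Q[\PP(\K)]\to\widehat B_m(\K)$ by $\mc T_m\{h\}=[(\PP)^{m-1},\omega_m(h)]$ for $h\in\K^\times$, and $\mc T_m\{0\}=\mc T_m\{\infty\}=0$. This is the map of \cite{Bol24b}, whose coordinates are $x_i=y_1\cdots y_i$. The last section, which is not needed for the theorems above, proves \cite[Theorem 1.7]{Bol24b} without the localization sequence used there.

\begin{theorem}
\label{th:classical}
The map $\mc T_m$ vanishes on $\mc R_m(\K)$.
\end{theorem}

\section{Beilinson--Soul\'e vanishing and the reciprocity law}

\subsection{Preliminaries}

A \emph{function field of dimension $p$} is a finitely generated extension of $\K$ of transcendence degree $p$. Let $V_\K(p,n)$ be the $\Q$-vector space generated by symbols $[F,a]$, where $F$ is such a field and $a\in\La^nF^\times$. We require the symbols to be linear in $a$ and to satisfy
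\begin{equation}
\label{eq:degree}
[F',\iota(a)]=\deg(F'/\iota(F))\cdot[F,a]
\end{equation}
for every $\K$-embedding $\iota\colon F\to F'$ between function fields of dimension $p$.

Every function field has a smooth projective model. Every $\iota$ is a dominant rational map of models, and becomes an alteration after resolving its graph. Hence $[Y,a]\mapsto[\K(Y),a]$ gives identifications
$$\La(\K,m)_j=V_\K(m-j,2m-j),\qquad \widehat B_m(\K)=V_\K(m-1,2m-1).$$
If $k$ is a function field of dimension $q$ and $\beta\in\La^rk^\times$, then $k$-embeddings fix $\beta$. So there is a linear map
\begin{equation}
\label{eq:product}
V_k(p,n)\to V_\K(p+q,n+r),\qquad [F,b]\mapsto[F,\beta\wedge b].
\end{equation}
By a \emph{wedge} we mean an element $f_1\wdw f_n$ with $n\geq0$ and $f_i\in F^\times$.

\begin{lemma}
\label{lem:projection}
Let $E\subset F$ be function fields.
\begin{enumerate}
\item If $F/E$ is finite, $y\in F^\times$ and $b\in\La^{n-1}E^\times$, then $[F,y\wedge b]=[E,N_{F/E}(y)\wedge b]$.
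\item If $\dim E<\dim F$ and $a$ is a wedge with at most one factor outside $E$, then $[F,a]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ be a normal closure of $F/E$. The norm of $y$ is a product of $\deg(F/E)$ elements $\sigma(y)$ with $\sigma\in\mathrm{Gal}(L/E)$. By \eqref{eq:degree} we have $[L,\sigma(y)\wedge b]=[L,y\wedge b]$. Therefore
$$[L,N_{F/E}(y)\wedge b]=\deg(F/E)\cdot[L,y\wedge b].$$
Now apply \eqref{eq:degree} to both sides and divide by $\deg(L/E)$.

(2) Enlarging $E$, we may assume that $F$ is finite over $E(t)$, where $t$ is transcendental over $E$, and that the factor outside $E$, if there still is one, is $t$. By \eqref{eq:degree} we may take $F=E(t)$. The $E$-embedding $t\mapsto t^{-2}$ has degree $2$ and sends $a$ to $a$ or to $-2a$. Thus $2[F,a]$ equals $[F,a]$ or $-2[F,a]$, and $[F,a]=0$.
\end{proof}

\subsection{A maximal subfield}

\begin{theorem}
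\label{th:key}
For $p\geq1$ and any $n$, the space $V_\K(p,n)$ is spanned by the elements $[F,(1-t)\wedge t\wedge b]$ with $t\in F$ transcendental over $\K$ and $b\in\La^{n-2}F^\times$.
\end{theorem}

\begin{proof}
Let $S$ be the span of these elements. Fix an algebraically closed field $\Omega$ of transcendence degree $p$ over $\K$, and let $\ol\K\subset\Omega$ be the algebraic closure of $\K$. Any $a\in\La^n\Omega^\times$ is defined over a function field $F\subset\Omega$ of dimension $p$. Call $a$ \emph{negligible} if $[F,a]\in S$. Two such fields lie in a third, so by \eqref{eq:degree} this does not depend on $F$, and the negligible elements form a subspace.

Call a field $M$ with $\ol\K\subset M\subset\Omega$ \emph{good} if all of $\La^nM^\times$ is negligible. Every function field of dimension $p$ embeds in $\Omega$, so we must show that $\Omega$ is good. The field $\ol\K$ is good by Lemma \ref{lem:projection}(2), and the union of a chain of good fields is good. By Zorn's lemma there is a maximal good field $M$.

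\emph{A wedge with at most one factor outside $M$ is negligible.} If $M$ has transcendence degree less than $p$, this is Lemma \ref{lem:projection}(2). Otherwise write the wedge as $\pm y\wedge b$, with $b$ defined over a function field $E\subset M$ of dimension $p$. By Lemma \ref{lem:projection}(1) we have $[E(y),y\wedge b]=[E,N_{E(y)/E}(y)\wedge b]$, which lies in $S$ because $M$ is good.

Suppose that $M\neq\Omega$. Choose $x\in\Omega\setminus M$ of least degree $d$ over $M$, transcendental elements having degree $\infty$. By minimality, every non-zero polynomial over $M$ of degree less than $d$ has all its roots in $M$. Every element of $M(x)^\times$ is a ratio of two such polynomials in $x$. So $\La^nM(x)^\times$ is spanned by wedges whose factors lie in $M^\times$ or have the form $x-c$ with $c\in M$.

For distinct $c,c'\in M$ put $e=c-c'$ and $t=(x-c')/e$. Then $1-t=-(x-c)/e$, and since $-1$ is torsion,
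$$(x-c)\wedge(x-c')=(1-t)\wedge t+(x-c)\wedge e+e\wedge(x-c').$$
Here $t\notin M$, so $t$ is transcendental over $\K$, and the first term on the right contributes a negligible element. The other two terms have one factor outside $M$ instead of two. By repeating this, we reduce each of our wedges, modulo negligible elements, to wedges with at most one factor outside $M$. These are negligible too. So $M(x)$ is good, contrary to the maximality of $M$.
\end{proof}

\begin{corollary}
\label{cor:span}
For $p\geq0$, the space $V_\K(p,n)$ is spanned by the elements $[F,s_p\wedge b]$, where $F$ is a finite extension of $\K(y_1,\dots,y_p)$ and $b\in\La^{n-2p}F^\times$.
\end{corollary}

\begin{proof}
We use induction on $p$, for all base fields at once. The case $p=0$ is the definition. For $p\geq1$, Theorem \ref{th:key} says that the map $V_{\K(y_1)}(p-1,n-2)\to V_\K(p,n)$ given by \eqref{eq:product} with $\beta=(1-y_1)\wedge y_1$ is surjective. Apply the inductive hypothesis over $\K(y_1)$.
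\end{proof}

\subsection{The proofs of Theorems \ref{th:vanishing} and \ref{th:generators}}

\begin{proof}[The proof of Theorem \ref{th:vanishing}]
Apply Corollary \ref{cor:span} with $p=m-j\geq1$ and $n=2m-j$, so that $b\in\La^jF^\times$. If $j<0$, then $b=0$. If $j=0$, then $b\in\Q$, and every generator is a multiple of $[\K(y_1,\dots,y_p),s_p]$. This element is zero, since the automorphism $y_1\mapsto1-y_1$ sends $s_p$ to $-s_p$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:generators}]
By Corollary \ref{cor:span}, the elements $[F,s_{m-1}\wedge g]$ with $g\in F^\times$ span $\widehat B_m(\K)$. Write the norm of $g$ to $\K(y_1,\dots,y_{m-1})$ as a ratio of polynomials $P/Q$. Lemma \ref{lem:projection}(1) gives $[F,s_{m-1}\wedge g]=\gamma_P-\gamma_Q$.
\end{proof}

\subsection{The proof of Theorem \ref{th:reciprocity}}

Let $F$ be a function field of dimension $p\geq1$. Call a normalized discrete valuation $\nu$ of $F$ \emph{divisorial} if it is trivial on $\K$ and $\ol F_\nu$ is a function field of dimension $p-1$.

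\begin{lemma}
\label{lem:exceptional}
Let $Y$ be a smooth proper model of $F$, and let $a$ be a wedge of functions whose zeros and poles form an snc divisor on $Y$. If a divisorial valuation $\nu$ is not the valuation of a prime divisor of $Y$, then $[\ol F_\nu,\partial_\nu a]=0$.
\end{lemma}

\begin{proof}
As $Y$ is proper, $\nu$ has a centre $z\in Y$. By assumption its codimension $c$ is at least $2$. Choose regular parameters $\pi_1,\dots,\pi_c$ of $\mc O_{Y,z}$ such that each factor of $a$ is a unit of $\mc O_{Y,z}$ times a Laurent monomial in the $\pi_i$. The elements
$$w_i=\pi_i^{\nu(\pi_1)}\pi_1^{-\nu(\pi_i)},\qquad 2\leq i\leq c,$$
are units for $\nu$. Together with $\pi_1$ they span the same subspace of $F^\times\otimes\Q$ as the $\pi_i$. Hence $\partial_\nu a$ is a combination of wedges of $\ol w_2,\dots,\ol w_c$ and elements of $\K(z)^\times$. In a non-zero wedge of this kind, at most one factor lies outside the field $\K(z)(\ol w_2,\dots,\ol w_{c-1})$. This field has dimension at most $(p-c)+(c-2)<p-1$, so Lemma \ref{lem:projection}(2) applies.
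\end{proof}

For $a\in\La^nF^\times$ consider the sum over all divisorial valuations
$$r(F,a)=\sum_\nu[\ol F_\nu,\partial_\nu a]\in V_\K(p-1,n-1).$$
By resolution of singularities and Lemma \ref{lem:exceptional}, only finitely many terms are non-zero. The sum is linear in $a$.

Let $F'/F$ be finite. The divisorial valuations of $F'$ are exactly those lying over divisorial valuations of $F$. For $\nu'$ over $\nu$ we have $\partial_{\nu'}a=e_{\nu'}\partial_\nu a$, so by \eqref{eq:degree}
$$[\ol{F'}_{\nu'},\partial_{\nu'}a]=e_{\nu'}f_{\nu'}[\ol F_\nu,\partial_\nu a].$$
Summing gives $r(F',a)=\deg(F'/F)\cdot r(F,a)$. Thus $r$ defines a linear map $V_\K(p,n)\to V_\K(p-1,n-1)$. Since $V_\K(m,2m)=0$ by Theorem \ref{th:vanishing}, we obtain
\begin{equation}
\label{eq:reciprocity}
r(F,a)=0\qquad\text{whenever }\dim F=m\geq1\text{ and }a\in\La^{2m}F^\times.
\end{equation}
By Lemma \ref{lem:exceptional}, the sum in Theorem \ref{th:reciprocity} equals $r(\K(Y),f_1\wdw f_{2m})$. It is therefore zero.\qed

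\section{Functional equations for classical polylogarithms}
\label{sec:classical}

\subsection{The group $\mc R_m$}

The spaces $\mc R_m(k)$ and $B_m(k)=\Q[\PP(k)]/\mc R_m(k)$ are defined by induction on $m\geq2$, for all fields $k$ at once \cite{Gon95}. Put
$$\delta_2\{h\}=h\wedge(1-h)\in\La^2k^\times,\qquad \delta_m\{h\}=\{h\}\otimes h\in B_{m-1}(k)\otimes k^\times\quad(m\geq3),$$
with the conventions $\delta_m\{0\}=\delta_m\{\infty\}=0$ and $\delta_2\{1\}=0$. Then $\mc R_m(k)$ is spanned by $\{0\}$, $\{\infty\}$ and the elements
\begin{equation}
\label{eq:relation}
\sum c_i\big(\{h_i(0)\}-\{h_i(\infty)\}\big),
\end{equation}
where $\sum c_i\{h_i\}\in\Q[\PP(k(t))]$ lies in the kernel of $\delta_m$.

\subsection{The proof of Theorem \ref{th:classical}}

The following identity corresponds to \cite[Lemma 3.2]{Bol24b}. Note that $\omega_1(h)=1-h$.

\begin{lemma}
\label{lem:specialization}
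Let $m\geq2$ and $h\in\K(t)^\times$, with $h\neq1$ if $m=2$. Then
$$\mc T_m\{h(0)\}-\mc T_m\{h(\infty)\}=[\K(t,y_1,\dots,y_{m-2}),\,t\wedge\omega_{m-1}(h)\wedge h].$$
\end{lemma}

Granting the lemma, we argue by induction on $m$, for all fields $\K$. In \eqref{eq:relation} we may drop the terms with $h_i\in\{0,\infty\}$, and those with $h_i=1$ if $m=2$. Then $\mc T_m$ sends \eqref{eq:relation} to
$$\Big[\K(t,y_1,\dots,y_{m-2}),\ t\wedge\sum c_i\,\omega_{m-1}(h_i)\wedge h_i\Big].$$
For $m=2$ the inner sum is $-\delta_2(\sum c_i\{h_i\})=0$. For $m\geq3$, the inductive hypothesis over $\K(t)$ and \eqref{eq:product} show that
$$\{h\}\otimes g\mapsto[\K(t,y_1,\dots,y_{m-2}),\,t\wedge\omega_{m-1}(h)\wedge g]$$
is a well-defined linear map on $B_{m-1}(\K(t))\otimes\K(t)^\times$. Our element is the image of $\delta_m(\sum c_i\{h_i\})=0$.\qed

\subsection{The proof of Lemma \ref{lem:specialization}}

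Put $y=y_1\cdots y_{m-1}$. We apply \eqref{eq:reciprocity} to $F=\K(t,y_1,\dots,y_{m-1})$ and $a=t\wedge s_{m-1}\wedge(y-h)$. Let $\nu$ be a valuation whose term in $r(F,a)$ is non-zero.

Let $g$ be a Laurent monomial in the factors of $a$, with exponents not all zero. Then $g$ cannot be a unit whose residue is algebraic over $\K$. Indeed, $a=g\wedge a'$ for some $a'$, so the term would come, through \eqref{eq:product} with $\beta=\ol g$, from $V_{\K(\ol g)}(m-1,2m-2)=0$. This has three consequences.
\begin{enumerate}
\item All $y_i$ and $1-y_i$ are units. Otherwise take $g$ to be one of $1-y_i$, $y_i$ and $(1-y_i)/y_i$.
\item If $\nu(t)>0$, then $h(0)\in\K^\times$. For a zero of $h$ at $0$ take $g=(y-h)/y$, and for a pole of order $l$ take $g=t^l(y-h)$. Moreover $y-h$ is a unit, since otherwise $g=y$ has residue $h(0)$. The same holds for $\nu(t)<0$, with $h(\infty)$ in place of $h(0)$.
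\item If $\nu(t)=0$, then $\ol t$ is transcendental over $\K$, so $h$ is a unit. As $\partial_\nu a\neq0$, we must have $\nu(y-h)>0$.
\end{enumerate}
So exactly one factor of $a$ is not a unit. The residues of the others lie in the residue field of the centre of $\nu$ on $(\PP)^m$. By Lemma \ref{lem:projection}(2), this centre is a divisor. It is therefore one of
$$\{t=0\},\qquad\{t=\infty\},\qquad\{y_{m-1}=h/y'\},\quad\text{where }y'=y_1\cdots y_{m-2}.$$

The first divisor contributes $\mc T_m\{h(0)\}$. This is immediate if $h(0)\in\K^\times$, and otherwise both quantities vanish by item 2. In the same way the second contributes $-\mc T_m\{h(\infty)\}$. Since $s_{m-2}\wedge y'=0$, the residue of $a$ along the third is
$$-t\wedge s_{m-2}\wedge(1-h/y')\wedge(h/y')=-t\wedge\omega_{m-1}(h)\wedge h.$$
The three contributions add up to zero, which is the lemma.\qed

\end{document}
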